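\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ww}{\mathbf w}
\newcommand{\uu}{\mathbf u}
\newcommand{\FF}{\mathcal F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newenvironment{stmt}[1]{\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{plain}[1]{\medskip\noindent{\bf #1.}\ }{\par\medskip}

\begin{document}

\title[Factoriality and type of graph products]{Factoriality, fullness and the Connes invariants for arbitrary graph products of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The center of a graph product of von Neumann algebras is determined for arbitrary graphs, algebras and faithful normal states. Over an irreducible graph, and apart from the free product of two 2-dimensional algebras, the graph product is the direct sum of an explicit hyperfinite algebra and a non-injective factor of type II$_1$ or III$_\lambda$, $\lambda\ne0$. We compute the $T$- and $\tau$-invariants of this factor and decide when it is full. For a finite graph, the first summand is finite dimensional and the factor is always full.
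\end{abstract}

\maketitle

\head{Introduction.}

A graph product attaches a von Neumann algebra $M_v$ with a faithful normal state $\varphi_v$ to each vertex of a graph. Two of these algebras commute if their vertices are adjacent and are free otherwise, so a graph without edges gives Voiculescu's free product. We determine when a graph product is a factor, what its center is when it is not, and what its type is. Nothing is assumed about minimal projections, centralizers, separability or the number of vertices.

For the free product of two algebras, Dykema \cite{D2} proved factoriality and computed the $T$-invariant when certain ``expansion factors'' are large enough; see also Barnett \cite{B}. Ueda \cite{U1} settled this case completely. Unless both algebras are 2-dimensional, the free product is the sum of a finite dimensional algebra and a full factor of type II$_1$ or III$_\lambda$, $\lambda\neq0$, for which Dykema's formula holds. He computed the $\tau$-invariant in \cite{U2}.

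For graph products \cite{Ml,CF} the known results are partial. Garncarek \cite{G} and Raum and Skalski \cite{RS} found the center for finite graphs with all $M_v$ 2-dimensional. Charlesworth, de Santiago, Hayes, Jekel, Kunnawalkam Elayavalli and Nelson \cite{C+} characterized factoriality and fullness for finite graphs, assuming that the centralizer of each $\varphi_v$ contains a unitary of state zero. Garcia Guinto, Giritlioglu, Kumar, Lee and Nelson \cite{G+} recently proved weak spectral gap results for subalgebras of free products, and deduced irreducibility results for graph products and, in a number of situations, their type. With no hypothesis on the algebras, Charlesworth and Jekel \cite{CJ} found the type I factor summands for finite graphs. They posed the problem of proving an analogue of Ueda's theorem for the remaining summand. We solve this problem, for infinite graphs as well.

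\medskip

Let $N$ be a factor, and give $\Out(N)$ the quotient of the $u$-topology. The modular group of any faithful normal state defines the same homomorphism $\R\to\Out(N)$. Its kernel is Connes' invariant $T(N)$, and the weakest topology on $\R$ making it continuous is his invariant $\tau(N)$. A bounded net $(x_i)$ in $N$ is \emph{centralizing} if $x_i-Jx_i^*J\to0$ strongly on $L^2(N)$. The factor is \emph{full} if every centralizing net differs from a net of scalars by a net tending strongly to $0$; see \cite{C}.

\begin{plain}{Definition 0}
As in \cite{D2}, for a faithful normal state $\psi$ on a von Neumann algebra $N$ we put $I(N,\psi)=\{t\in\R\mid\sigma^\psi_t=\id\}$.
\end{plain}

Suppose that the complement of the graph is connected and has at least two vertices, that no $M_v$ is $\C$, and that $\sum_v\dim M_v\ge5$. Our main theorem, Theorem 2.4, splits the graph product as $M(1-z)\oplus Mz$. The first summand is hyperfinite, and is finite dimensional if the graph is finite. The second is a non-injective factor, never of type III$_0$, with
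$$T(Mz)=\bigcap_v I(M_v,\varphi_v).$$
More strongly, the whole group $\prod_v\Aut(M_v,\varphi_v)$ embeds topologically in $\Out(Mz)$. Already for two algebras this extends both \cite[Proposition 2.6]{D2} and the formula for $\tau$ in \cite{U2}. Finally, $Mz$ is full exactly when, for some finite set $F$ of vertices, the vertices adjacent to all of $F$ generate an algebra with a minimal projection. This always happens for a finite graph. For an infinite graph fullness can fail, and $M(1-z)$ can be any ITPFI factor.

The construction and the known results that we need, Ueda's theorem among them, are recalled in \S1. The main theorem is proved in \S2. In \S3 we calculate $M(1-z)$, which gives a necessary and sufficient condition for factoriality. Reducible graphs, centralizers and examples are treated in \S4.

\head{\S1. The modular group and the bimodules of a graph product.}

Fix a simple graph with vertex set $V$, of any cardinality. Two vertices are \emph{free} if they are distinct and not adjacent. A set $U\subseteq V$ is \emph{irreducible} if it has at least two elements and any two of them are joined by a chain in $U$ whose consecutive terms are free. We write $U^\perp$ for the set of vertices adjacent to every vertex of $U$; thus $U\cap U^\perp=\emptyset$. A word $\ww=v_1\cdots v_n$ is \emph{reduced} if between any two occurrences of a letter there is a letter free from it. Two words are \emph{equivalent} if they differ by a sequence of swaps of consecutive letters that are adjacent vertices.

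For $v\in V$ let $M_v\ne\C$ be a von Neumann algebra with a faithful normal state $\varphi_v$. Let $M_v^\circ=\ker\varphi_v$, and let $H_v^\circ$ be its closure in $H_v=L^2(M_v,\varphi_v)$. The graph product $(M,\varphi)$ is generated by copies of the $M_v$, adjacent ones commuting, and $\varphi$ is a faithful normal state. Its GNS space is
$$H=\bigoplus_\ww H^\circ_{v_1}\otimes\cdots\otimes H^\circ_{v_n},$$
summed over the classes of reduced words, the empty word contributing the line through the cyclic vector $\xi$. We write $\hat x=x\xi$ and $\|x\|_2=\|\hat x\|$. A \emph{reduced operator of type} $\ww$ is a product $g=a_1\cdots a_n$ with $a_j\in M_{v_j}^\circ$, and then $\hat g=\hat a_1\otimes\cdots\otimes\hat a_n$. The reduced operators, including $1$, span a weakly dense $*$-subalgebra.

The following facts are in \cite{CF}. The modular group $\sigma$ of $\varphi$ restricts to $\sigma^{\varphi_v}$ on $M_v$; for free products this is \cite[Theorem 1]{D2}. The algebra $M_U$ generated by the $M_v$, $v\in U$, is the graph product over $U$, with $M_\emptyset=\C$. It is the range of a $\varphi$-preserving expectation $E_U$, induced by the projection $e_U$ onto the sum $H_U$ of the terms with all letters in $U$. Also $M_{U\cup U^\perp}=M_U\bar\otimes M_{U^\perp}$, with the product state.

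Let
$$G=\prod_{v\in V}\Aut(M_v,\varphi_v),$$
with the topology of pointwise $\|\cdot\|_2$-convergence on each $M_v$. An element $\alpha\in G$ acts letter by letter as a unitary $\hat\alpha$ on $H$. This unitary implements an automorphism of $M$, again called $\alpha$, which commutes with every $E_U$. The map $G\to\Aut(M)$ is continuous, and $\sigma_t\in G$.

For bounded nets in $M$ we write $x_i\approx y_i$ if $x_i-y_i\to0$ strongly, or equivalently $\|x_i-y_i\|_2\to0$. This relation is preserved by left multiplication by a bounded net, by right multiplication by a fixed element, and by each $E_U$.

Let $S\subseteq V$. A reduced word $\ww$ is \emph{$S$-reduced} if no equivalent word begins or ends with a letter of $S$. Let $S_\ww$ be the set of vertices of $S$ adjacent to every letter of $\ww$. The next two lemmas are the bimodule computation of \cite{C+}, in the form that we need.

\begin{stmt}{Lemma 1.1}
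If $g,g'$ are reduced operators of $S$-reduced types $\ww,\ww'$ and $b\in M_S$, then
$$E_S(g'^*bg)=\varphi(g'^*g)\,E_{S_\ww}(b).$$
\end{stmt}

\begin{proof}
Let $b,c\in M_S$ be reduced operators of types $\uu,\uu'$. The words $\uu\ww$ and $\ww'\uu'$ are reduced, so $\langle bg\xi,g'c\xi\rangle=0$ unless they are equivalent. Order the positions of a word by the transitive closure of the relation ``$j\le k$ and $v_j,v_k$ are not adjacent.'' Swaps preserve this order. In $\uu\ww$ the positions of $\ww$ are exactly those lying weakly between two positions with letters outside $S$. The same is true of $\ww'$ in $\ww'\uu'$. An equivalence therefore matches $\uu$ with $\uu'$ and moves each letter of $\uu$ past each letter of $\ww$.

It follows that both sides of the formula vanish if $\uu$ has a letter outside $S_\ww$, and that the formula holds for $b=1$. In the remaining case $b$ commutes with $g$, and the formula follows from the case $b=1$. Linearity and normality finish the proof.
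\end{proof}

For $R\subseteq S$ let $K_R$ be the closed span of the vectors $bgc\xi$, where $b,c\in M_S$ and $g$ has an $S$-reduced type $\ww$ with $S_\ww=R$. Let $\langle M_S,e_R\rangle\subseteq B(H_S)$ be the commutant of the right action of $M_R$.

\begin{stmt}{Lemma 1.2}
We have $H=\bigoplus_{R\subseteq S}K_R$ and $K_S=H_{S\cup S^\perp}$. The left action of $M_S$ on $K_R$ extends to a representation $\pi_R$ of $\langle M_S,e_R\rangle$ commuting with the right action of $M_S$.
\end{stmt}

\begin{proof}
Every reduced word is equivalent to some $\uu\ww\uu'$ with $\uu,\uu'$ in $S$ and $\ww$ $S$-reduced, so the $K_R$ span $H$. Also $S_\ww=S$ exactly when all letters of $\ww$ are in $S^\perp$. By Lemma 1.1,
$$\langle bgc\xi,b'g'c'\xi\rangle=\varphi(g'^*g)\,\varphi(c'^*E_{S_\ww}(b'^*b)c).$$
Hence the $K_R$ are orthogonal, and $K_R$ is a multiple of the bimodule $H_S\otimes_{M_R}H_S$. Let $\langle M_S,e_R\rangle$ act on the first factor.
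\end{proof}

We shall use the following part of Ueda's results.

\begin{stmt}{Theorem 1.3 {\rm(\cite[Theorem 4.1 and Remark 4.2(5)]{U1})}}
Let $N$ be the free product of $N_1\ne\C$ and $N_2\ne\C$ with respect to faithful normal states, and suppose $\dim N_1+\dim N_2\ge5$. Then $N=N_d\oplus N_c$, where $N_d$ is finite dimensional, possibly zero, and $N_c$ is a non-injective factor. On each factor summand of $N_d$, one of $N_1,N_2$ acts by scalars. If $N$ has separable predual, then $N_c$ is full.
\end{stmt}

If instead $N_1$ and $N_2$ are 2-dimensional, then $N$ is the sum of a finite dimensional abelian algebra and $L^\infty[0,1]\otimes M_2(\C)$. Every nonzero projection of $N_1$ or $N_2$ has a nonzero component in the latter summand \cite[Theorem 1.1]{D1}.

\head{\S2. Factoriality, fullness and the $T$-invariant of a graph product.}

\begin{plain}{Definition 2.1}
For $U\subseteq V$ let $z_U$ be the unit of the weakly closed ideal of $M_U$ generated by the commutators $[a,b]$, where $a\in M_v$, $b\in M_w$ and $v\ne w$ are in $U$. Put $z=z_V$.

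A \emph{seed} is either a free pair $\{v,w\}$ with $\dim M_v+\dim M_w\ge5$, or an irreducible set of three vertices whose algebras are all 2-dimensional.
\end{plain}

Each $z_U$ is fixed by $G$, and in particular lies in the centralizer of $\varphi$. It increases with $U$. The supremum of the $z_F$ over finite $F$ is central and supports all the commutators, so it equals $z$. If $V$ is irreducible and $\sum_v\dim M_v\ge5$, then $V$ contains a seed.

\begin{stmt}{Lemma 2.2}
{\rm(a)} If $\Sigma$ is a seed, or any irreducible set of three vertices, then $M_\Sigma(1-z_\Sigma)$ is finite dimensional and $M_\Sigma z_\Sigma$ is a non-injective factor.

{\rm(b)} If $V$ is irreducible, then $z_U$ has central support $z\neq0$ in $M$ for every irreducible $U\subseteq V$.

{\rm(c)} If $V$ is irreducible, then $M(1-z)$ is generated by the commuting finite dimensional algebras $M_v(1-z)$.
\end{stmt}

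\begin{proof}
If $v,w$ are free and $a\in M_v^\circ$, $b\in M_w^\circ$ are nonzero, then $ab\xi$ and $ba\xi$ are nonzero and orthogonal. So $z_{\{v,w\}}\ne0$.

(a) Every free pair in $\Sigma$ contains a vertex $v$ that is free from all other vertices of $\Sigma$. Theorem 1.3 applies to $M_\Sigma=M_v*M_{\Sigma\setminus\{v\}}$. The summand $N_d$ is the atomic part of $M_\Sigma$, so it does not depend on $v$. Hence all vertex algebras commute in $N_d$. Since $z_\Sigma\ne0$ and $N_c$ is a factor, $z_\Sigma$ is the unit of $N_c$.

(b) Two distinct free pairs with a common vertex form an irreducible triple $\Sigma$. Their projections are nonzero in the factor $M_\Sigma z_\Sigma$, so they have the same central support in $M$. By irreducibility all free pairs give the same central support. It supports all the commutators, so it is $z$. Finally $z_{\{v,w\}}\le z_U\le z$ for a free pair in $U$.

(c) Choose $w$ free from $v$. Either $\dim M_v=2$ or $\{v,w\}$ is a seed. In both cases $M_v(1-z_{\{v,w\}})$ is finite dimensional, and $M_v(1-z)$ is a quotient of it.
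\end{proof}

We shall repeatedly use the following remark. Let $Q\subseteq\mathcal B$ be von Neumann algebras and let $\Psi:\mathcal B\to Q$ be completely positive and $Q$-bimodular. Then $\Psi(1)$ is central in $Q$. If $q$ is its spectral projection for $[\epsilon,\infty)$, $\epsilon>0$, then $\Psi(1)^{-1}q\Psi$ is a conditional expectation of $q\mathcal Bq$ onto $Qq$.

\begin{stmt}{Lemma 2.3}
Let $\Sigma$ be a seed and $R\subsetneq\Sigma$. If $\Psi:\langle M_\Sigma,e_R\rangle\to M_\Sigma$ is completely positive and $M_\Sigma$-bimodular, then $\Psi(1)z_\Sigma=0$.
\end{stmt}

\begin{proof}
Suppose not. After multiplying $\Psi$ by a scalar multiple of $z_\Sigma$, we have $\Psi(a)=az_\Sigma$ for $a\in M_\Sigma$. If $M_R$ were injective, then $\langle M_\Sigma,e_R\rangle$ would be injective, and hence so would $M_\Sigma z_\Sigma$. This contradicts Lemma 2.2(a). An algebra generated by two projections is injective, so the only remaining case is $\Sigma=\{1,2\}$, $R=\{1\}$, with $M_1$ not injective.

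Let $M_1(1-p)$ be the largest injective direct summand of $M_1$. Then $p\ne0$, and $p\le z_\Sigma$ because $M_\Sigma(1-z_\Sigma)$ is finite dimensional. Apply Lemma 1.2 inside $M_\Sigma$, with $S=\{1\}$. It gives a $*$-homomorphism $\pi:B(H_1)\to\langle M_\Sigma,e_1\rangle$ with $\pi(a)=a(1-e_1)$ for $a\in M_1$. The map $\Phi=E_1\circ\Psi\circ\pi$ from $B(H_1)$ to $M_1$ is completely positive and $M_1$-bimodular. By the remark above, $\Phi(1)p=0$. As $E_1$ is faithful, $\Psi(p(1-e_1))=0$. The Cauchy--Schwarz inequality now gives, for $b\in M_2^\circ$,
$$pbp=\Psi(pbp)=\Psi(pe_1be_1p)=0.$$
But $\|pbp\|_2=\varphi(p)\|b\|_2$ by Lemma 1.1, a contradiction.
\end{proof}

\begin{stmt}{Theorem 2.4}
Suppose that $V$ is irreducible and $\sum_v\dim M_v\ge5$. Put $I=\bigcap_vI(M_v,\varphi_v)$.

{\rm(i)} $Mz$ is a non-injective factor. $M(1-z)$ is hyperfinite, and is finite dimensional if $V$ is finite.

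{\rm(ii)} The homomorphism $G\to\Out(Mz)$ is injective and is a homeomorphism onto its range.

{\rm(iii)} $Mz$ is full if and only if $M_{F^\perp}$ has a minimal projection for some finite $F\subseteq V$. In particular, $Mz$ is full if $V$ is finite.

{\rm(iv)} $T(Mz)=I$, and
$$Mz\text{ is of type }\begin{cases}\mathrm{II}_1&\text{if }I=\R,\text{ that is, if every $\varphi_v$ is a trace},\\
\mathrm{III}_\lambda&\text{if }I=\frac{2\pi}{\ln\lambda}\Z,\ 0<\lambda<1,\\
\mathrm{III}_1&\text{if }I=\{0\}.\end{cases}$$
\end{stmt}

Suppose that $V$ is itself a seed with three vertices. Then $M$ is a free product $M_v*M_{V\setminus\{v\}}$. Passing to this description does not change $z$, by the proof of Lemma 2.2(a), and it replaces $G$ by a group containing $G$ as a topological subgroup. So (i)--(iii) need only be proved in the following three cases.

\smallskip
\emph{Case A: $V$ is not a seed.} Fix a seed $\Sigma$. Put $p=z_\Sigma$ and $S=\Sigma\cup\Sigma^\perp$. Let $\FF$ be the family of finite irreducible sets properly containing $\Sigma$.

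\emph{Case B: $V=\{1,2\}$ and $M_1$ is not atomic.} Let $p$ be the unit of the diffuse summand of $M_1$. Put $S=\{1\}$ and $\FF=\{V\}$.

\emph{Case C: $V=\{1,2\}$ and both algebras are atomic.}
\smallskip

In Cases A and B, the projection $p$ is fixed by $G$ and has central support $z$, by Lemma 2.2. The family $\FF$ is directed and has union $V$. Every $F\in\FF$ satisfies
\begin{equation}
p\in M_{S\cap F},\qquad F^\perp\subseteq S,\qquad F\not\subseteq S.
\end{equation}
In Case A the last condition holds because some vertex of $F\setminus\Sigma$ is free from a vertex of $\Sigma$. These two cases rest on the following proposition.

\begin{stmt}{Proposition 2.5}
In Case A or B, let $F\in\FF$. Let $(\alpha_i)$ be a net in $G$ and $(x_i)$ a bounded net in $M$ such that
\begin{equation}
x_ia\approx\alpha_i(a)x_i\qquad\text{for all }a\in M_F.
\end{equation}
Put $y_i=\varphi(p)^{-1}E_{F^\perp}(x_ip)$. Then $x_ip\approx y_ip$. If moreover $\liminf\|x_ip\|_2>0$, then $\|\alpha_i(a)-a\|_2\to0$ for all $v\in F$ and $a\in M_v$.
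\end{stmt}

It suffices to prove this for universal subnets, so we assume that every bounded net of operators has a weak limit. The first step is to replace $x_i$ by $E_S(x_i)$. In Case A this is an instance of Popa's spectral gap principle \cite{P2}.

\begin{stmt}{Lemma 2.6}
In Case A, $x_ip\approx E_S(x_i)p$.
\end{stmt}

\begin{proof}
Decompose $H=\bigoplus_{R\subseteq\Sigma}K_R$ as in Lemma 1.2, so that $K_\Sigma=H_S$. Fix $R\subsetneq\Sigma$, and let $X_i:H_\Sigma\to K_R$ be $x_i$ followed by the projection onto $K_R$. This operator commutes with the right action of $M_\Sigma$. By (2), $X_ia-\alpha_i(a)X_i\to0$ strongly for $a\in M_\Sigma$. The unitary $\hat\alpha_i|_{H_\Sigma}$ normalizes $\langle M_\Sigma,e_R\rangle$, so we may define a completely positive map on this algebra by
$$\Psi(Y)=\lim_iX_i^*\,\pi_R(\hat\alpha_iY\hat\alpha_i^*)\,X_i.$$
Its values commute with the right action, so they lie in $M_\Sigma$. We have $\Psi(Ya)=\Psi(Y)a$ for $a\in M_\Sigma$, and taking adjoints shows that $\Psi$ is bimodular. By Lemma 2.3,
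$$\lim\|X_ip\xi\|^2=\langle\Psi(1)p\xi,p\xi\rangle=0.$$
Summing over the finitely many $R$ gives $(1-e_S)x_ip\xi\to0$.
\end{proof}

The argument in Case B combines an asymptotic form of \cite[Lemma 2.3]{D2} with the orthogonality method of \cite{P1} and \cite[Proposition 3.5]{U1}.

\begin{stmt}{Lemma 2.7}
In Case B, $x_ip\approx E_S(x_i)p$.
\end{stmt}

\begin{proof}
Put $b_i=E_1(x_i)p$ and $r_i=x_ip-b_i$. Multiplying (2) by $p$ and applying $E_1$ shows that $r_ia\approx\alpha_i(a)r_i$ for $a\in M_1$. Write
$$H\ominus H_1=H_1\otimes K\otimes H_1,$$
where $K$ is the sum of the terms of $H$ whose word begins and ends with $2$. The left and right actions of $M_1$ are on the first and last factors. Let $X_i=r_i|_{H_1}$, which maps into $H\ominus H_1$ and satisfies $X_i=X_ip$. For $Y\in B(H_1)$ put
$$\Psi(Y)=\lim X_i^*(\hat\alpha_iY\hat\alpha_i^*\otimes1\otimes1)X_i,\qquad
\Psi'(Y)=\lim X_i^*(1\otimes1\otimes Y)X_i.$$
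As in Lemma 2.6, $\Psi$ is $M_1$-bimodular with values in $M_1p$. The map $\Psi'$ is bimodular over the commutant $M_1'\subseteq B(H_1)$. Its values lie in $M_1'p$, because for $a\in M_1$ both $\Psi'(Y)a$ and $a\Psi'(Y)$ equal $\lim X_i^*(\alpha_i(a)\otimes1\otimes Y)X_i$.

The normal parts of $\Psi$ and $\Psi'$ are again completely positive and bimodular. The range of a normal conditional expectation defined on a type I factor is atomic \cite{To}, whereas $M_1p$ and $M_1'p$ are diffuse. By the remark before Lemma 2.3, both normal parts vanish. So $\Psi$ and $\Psi'$ vanish on compact operators. Apply this to the projection $f$ onto the span of $\xi$ and $\hat p$, which commutes with $\hat\alpha_i$. We obtain $\hat r_i-\eta_i\to0$, where
$$\eta_i=((1-f)\otimes1\otimes(1-f))\hat r_i.$$

Choose a nonzero $\sigma$-analytic $g\in M_2^\circ$ and put $g_i=\alpha_i(g)$. Using (2) for $pgp$ and for $p$ gives $(b_i+r_i)gp\approx pg_i(b_i+r_i)$. Right multiplication by $gp$ is a bounded operator on $H$, so we may replace $\hat r_i$ by $\eta_i$ on both sides. The first and last factors of $\eta_i$ lie in $H_1^\circ$, and we get
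$$\eta_i\otimes\hat g\otimes\hat p\;+\;\bigl(\hat b_i\otimes\hat g\otimes\hat p-\hat p\otimes\hat g_i\otimes\hat b_i\bigr)\;-\;\hat p\otimes\hat g_i\otimes\eta_i\;\to\;0.$$
The middle term has exactly one letter from $H_2^\circ$, and the outer terms have at least two. The outer terms are orthogonal to each other, because the first factor of $\eta_i$ is orthogonal to $\hat p$. Hence $\eta_i\to0$, and so $r_i\approx0$.
\end{proof}

\begin{proof}[Proof of Proposition 2.5]
By (1) we may fix $v_0\in F\setminus S$. Call a word $\ww=v_0v_1\cdots v_k$ a \emph{tour} if $v_k=v_0$, consecutive letters are free, and the set of its letters is $F$. Tours exist because $F$ is irreducible. A tour is reduced and is equivalent only to itself. So it is $S$-reduced, and $S_\ww=F^\perp$ by (1).

Let $g=a_0\cdots a_k$ be a reduced operator whose type is a tour, with $\|a_j\|_2=1$ for all $j$. Put
$$g_i=\alpha_i(g),\qquad\gamma_i=\varphi(g_i^*g),\qquad b_i=E_S(x_i)p.$$
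We have $px_i\approx x_ip\approx b_i$ by (2) and Lemmas 2.6 and 2.7. So (2), applied to $pgp$, gives $b_igp\approx pg_ib_i$. Multiply on the left by $g_i^*$ and apply $E_S$. By Lemma 1.1,
$$\gamma_iE_{F^\perp}(b_i)\,p\approx E_{F^\perp}(p)\,b_i.$$
Here $E_{F^\perp}(p)=\varphi(p)$ and $E_{F^\perp}(b_i)=\varphi(p)y_i$. Thus $b_i\approx\gamma_iy_ip$. Applying $E_{F^\perp}$ gives $y_i\approx\gamma_iy_i$, and therefore $x_ip\approx y_ip$.

Now suppose $\lim\|x_ip\|_2>0$. Then $\lim\|y_i\|_2>0$, so $\gamma_i\to1$. For $v\in F$ and $a\in M_v^\circ$ with $\|a\|_2=1$, put $c(a)=\lim\varphi(\alpha_i(a)^*a)$. We have shown that $c(a_0)\cdots c(a_k)=1$ for every tour and every choice of the $a_j$.

If $v,w\in F$ are free, then replacing an occurrence of $v$ in a tour by $vwv$ gives another tour. Hence $c(a)c(b)=1$ for all normalized $a\in M_v^\circ$ and $b\in M_w^\circ$. A tour that returns along its outward route has an odd number of letters. Cancelling consecutive pairs in it leaves $c(a_0)=1$. By irreducibility of $F$ we get $c(a)=1$ at every vertex of $F$, which means that $\|\alpha_i(a)-a\|_2\to0$.
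\end{proof}

In Case C the group $G$ will turn out to be compact, so an exact statement is enough. Its proof is a mixing argument in the spirit of \cite{IPP}.

\begin{stmt}{Proposition 2.8}
In Case C, let $\alpha\in G$ and let $u$ be a unitary of $Mz$ with $ua=\alpha(a)u$ for all $a\in M$. Then $\alpha=\id$.
\end{stmt}

\begin{proof}
We may assume $\dim M_1\ge3$. Choose a 2-dimensional unital $*$-subalgebra $D_j$ of the centralizer of $\varphi_j$. Let $s_j\in D_j$ be self-adjoint with $\varphi(s_j)=0$ and $\|s_j\|_2=1$. The algebra $D=D_1\vee D_2$ lies in the centralizer of $\varphi$. The alternating monomials $d$ in $s_1,s_2$ form an orthonormal basis of $L^2(D)$, with two elements of each length $|d|\ge1$. Let $q$ be the unit of the diffuse summand of $D$; then $q\le z$. Call the elements of $M_j\ominus D_j$ \emph{exceptional} letters.

\smallskip
\emph{Claim.} Let $u'\in M$ satisfy $u'd=\alpha(d)u'$ for all $d\in D$. Then $u'q=0$ in each of the following situations:

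(a) $\alpha(D_j)\ne D_j$ for some $j$;

(b) $\alpha(D_j)=D_j$ for both $j$, and $E_D(u')=0$.
\smallskip

Take unitaries $w_k$ of $Dq$ tending weakly to $0$, and consider the contractive sesquilinear forms $B_k(\zeta,\zeta')=\langle\alpha(w_k)\zeta,Jw_k^*J\zeta'\rangle$. We have $\|u'q\|_2^2=B_k(u'\xi,u'\xi)$. So it suffices to show that $B_k(\hat x,\hat y)\to0$ for reduced operators $x,y$ with $\sigma$-analytic letters. In (b) we may assume that each letter of $x$ is $s_1$, $s_2$ or exceptional, and that at least one is exceptional. Expanding $w_k$ in monomials gives
$$B_k(\hat x,\hat y)=\sum_{d,d'}c_k(d)\overline{c_k(d')}A(d,d'),\qquad A(d,d')=\langle\alpha(d)x\xi,yd'\xi\rangle,$$
where $|c_k(d)|\le1$ and $c_k(d)\to0$ for each $d$. By dominated convergence, it is enough to show that $\sum|A(d,d')|<\infty$.

Let $m$ exceed the lengths of $x$ and $y$. On multiplying out, $\alpha(d)x\xi$ becomes a sum of elementary tensors, bounded in number and in norm independently of $d$. Each has length within $m$ of $|d|$ and begins with the first $|d|-m$ letters of $\alpha(d)$. The same holds for $yd'\xi$, whose terms end with the last $|d'|-m$ letters of $d'$. In particular, $A(d,d')=0$ if the lengths of $d$ and $d'$ differ by more than $2m$.

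In (a), all but boundedly many positions in each inner product of elementary tensors pair $\alpha(s_1)$ with $s_1$ or $\alpha(s_2)$ with $s_2$, alternately. One of these two pairings has modulus less than $1$, so $A(d,d')$ decays exponentially in $|d|$. In (b), note that $M_j\ominus D_j$ is a $D_j$-bimodule. So left multiplication by $\alpha(d)\in D$ leaves the first exceptional letter of $x$ exceptional and does not change the later letters. Every term of $\alpha(d)x\xi$ therefore has an exceptional letter among its last $m$ letters, and $A(d,d')=0$ once $|d'|\ge2m$. The claim is proved.

\smallskip
Since $uq\ne0$, part (a) shows that $\alpha$ preserves $D_1$ and $D_2$, and hence fixes $q$. Part (b), applied to $u-E_D(u)$, shows that $b=uq$ lies in $D$. So $b$ is a unitary of $Dq$, and
\begin{equation}
bgq=q\alpha(g)b\qquad\text{for all }g\in M.
\end{equation}

Fix a nonzero $a\in M_1\ominus D_1$. Let $L$ be the closed span of the elementary tensors that end with an exceptional letter from $M_1$ and have only $s_1,s_2$ as other letters. Let $L'$ be its mirror image, and let $K$ be as in Lemma 2.7. Concatenation embeds $L\otimes K\otimes L'$ isometrically in $H$, since the cuts are located by the first and last exceptional letters. Let $h$ be a reduced operator whose type begins and ends with $2$. For $d,d'\in D$ we have
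$$daha^*d'\xi=da\xi\otimes\hat h\otimes a^*d'\xi,$$
first for monomials and then by continuity in each variable. The same holds with $\alpha(a),\alpha(h)$ in place of $a,h$. So (3), with $g=aha^*$, reads
$$ba\xi\otimes\hat h\otimes a^*q\xi=q\alpha(a)\xi\otimes\widehat{\alpha(h)}\otimes\alpha(a)^*b\xi.$$
By the description of $D$ after Theorem 1.3, $E_1(q)\in D_1$ is invertible. Hence $qa\ne0$, so $ba\xi$ and $a^*q\xi$ are nonzero. It follows that $\alpha(h)=\kappa h$ for a scalar $\kappa$ of modulus one, independent of $h$.

Taking $h\in M_2^\circ$, and then $h\in M_2^\circ M_1^\circ M_2^\circ$, we find that $\alpha$ is multiplication by $\kappa$ on $M_2^\circ$ and by $\bar\kappa$ on $M_1^\circ$. Now $a^*s_1$ lies in $M_1^\circ$, is fixed by $\alpha$, and is nonzero because $s_1$ is invertible. So $\kappa=1$.
\end{proof}

The last lemma is a standard consequence of the Connes--St\o rmer theorem.

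\begin{stmt}{Lemma 2.9}
If $M_U$ is diffuse and $\epsilon>0$, there is a unitary $u\in M_U$ with $|\varphi(u)|\le\epsilon$ and $\|u\xi-Ju^*\xi\|^2\le2\epsilon$.
\end{stmt}

\begin{proof}
Let $(f_j)_{j\ge1}$ be a maximal orthogonal family of minimal projections of the centralizer of $M_U$. The complementary corner of the centralizer is diffuse or zero, so it contains a unitary $u_0$ with $\varphi(u_0)=0$.

For $j\geq1$ choose a $\sigma$-invariant subalgebra $P_j\ne\C f_j$ of $f_jM_Uf_j$ with separable predual. Its centralizer is trivial, so it is a factor of type III$_1$ \cite[Lemma 5.3]{AH}. As $P_j\cong P_j\otimes M_2(\C)$, some normal state of $P_j$ vanishes on a unitary of its centralizer. By \cite{CS}, the unitary conjugates of this state are norm dense among the normal states. Hence there is a unitary $u_j\in P_j$ with
$$|\varphi(u_j)|\le\epsilon\varphi(f_j),\qquad\|[u_j,\varphi|_{P_j}]\|\le2\epsilon\varphi(f_j).$$
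The Powers--St\o rmer inequality gives $\|u_j\xi-Ju_j^*\xi\|^2\le2\epsilon\varphi(f_j)$. These vectors are mutually orthogonal, so $u=\sum_{j\ge0}u_j$ works.
\end{proof}

\begin{proof}[Proof of Theorem 2.4]
(i) The statements on $M(1-z)$ follow from Lemma 2.2(c). In Cases B and C the rest is Lemma 2.2(a). In Case A let $x$ be central in $M$. Proposition 2.5, applied to constant nets, gives $xp=\varphi(p)^{-1}E_{F^\perp}(xp)p$ for all $F\in\FF$. As $F$ increases to $V$, the projections $e_{F^\perp}$ decrease to $e_\emptyset$. So $xp\in\C p$, and hence $xz\in\C z$. The factor $Mz$ is not injective, since its corner $pMp$ has an expectation onto $M_\Sigma z_\Sigma$.

\smallskip
(ii) The homomorphism is continuous. In Cases A and B, suppose that the classes of $\alpha_i\in G$ tend to the identity of $\Out(Mz)$. The quotient map onto $\Out(Mz)$ is open. So every subnet has a further subnet along which there are unitaries $u_i\in Mz$ with $\Ad(u_i^*)\circ\alpha_i\to\id$ on $Mz$. Then $u_ia\approx\alpha_i(a)u_i$ for all $a\in M$, and $\|u_ip\|_2=\|p\|_2$. By Proposition 2.5, $\alpha_i\to\id$ along this subnet. Hence $\alpha_i\to\id$ in $G$. Constant nets give injectivity.

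In Case C the homomorphism is injective by Proposition 2.8. The predual is separable and $Mz$ is full by Theorem 1.3, so $\Out(Mz)$ is Hausdorff \cite{C}. It remains to see that $G$ is compact. Let $h$ be the density of $\varphi_j$ with respect to the trace of $M_j$ that gives minimal projections the value $1$. The group $\Aut(M_j,\varphi_j)$ fixes $h$, and hence its spectral projections $f_\epsilon$ for $[\epsilon,\infty)$. So it preserves the finite dimensional algebras $f_\epsilon M_jf_\epsilon$, whose union is dense. Compactness follows.

\smallskip
(iii) If $V$ is finite, then $M_{V^\perp}=\C$ has a minimal projection. Case C is contained in Theorem 1.3, so assume that we are in Case A or B.

Suppose that $F_1$ is finite and that $M_{F_1^\perp}$ has a minimal projection $f$. Let $(x_i)$ be a centralizing net in $Mz$. It satisfies (2) with $\alpha_i=\id$ for every $F\in\FF$. Let $y_i^F$ be the corresponding nets from Proposition 2.5. Since $\|yp\|_2=\|y\|_2\|p\|_2$ for $y\in M_{F^\perp}$, we have $y_i^F\approx y_i^{F'}$ whenever $F\subseteq F'$. Fix $F\in\FF$ containing $F_1$, put $y_i=y_i^F$, and define scalars $c_i$ by $fy_if=c_if$. We claim that for all $a\in M$,
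\begin{equation}
[y_i,a]\approx0\qquad\text{and}\qquad\|(y_i-c_i)a\|_2-\|y_i-c_i\|_2\|a\|_2\to0.
\end{equation}
If $a\in M_{F'}$ with $F\subseteq F'\in\FF$, this follows on replacing $y_i$ by $y_i^{F'}\in M_{F'^\perp}$. Since $p$ is in the centralizer,
$$y_i\xi-Jy_i^*\xi=\varphi(p)^{-1}e_{F^\perp}JpJ\,(x_i\xi-Jx_i^*\xi)\to0.$$
Hence $\limsup\|ay_i\|_2\le\|a\|_2\sup\|y_i\|$ for all $a\in M$. Also $\|y_ia\|_2\le\|y_i\|\|a\|_2$, so (4) extends to all $a\in M$ by $\|\cdot\|_2$-density.

Now $(y_i-c_i)f=[y_i,f]f\approx0$, so $y_i\approx c_i$ by (4). Thus $(x_i-c_i)p\approx0$. As $x_i$ asymptotically commutes with $M$, we get $(x_i-c_i)apb\xi\to0$ for all $a,b\in M$. These vectors $apb\xi$ are total in $zH$, so $x_i\approx c_iz$. Hence $Mz$ is full.

Conversely, suppose that $M_{F^\perp}$ is diffuse for every finite $F$. Lemma 2.9 gives a net of unitaries $u=u_{F,\epsilon}\in M_{F^\perp}$. For $a,b\in M_F$,
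$$(u-Ju^*J)a\xi=a(u\xi-Ju^*\xi),\qquad\langle ua\xi,b\xi\rangle=\varphi(u)\varphi(b^*a).$$
So $(u_{F,\epsilon}z)$ is a centralizing net of unitaries of $Mz$ that tends weakly to $0$. Hence $Mz$ is not full.

\smallskip
(iv) The modular group of $\varphi|_{Mz}$ is the restriction of $\sigma$, so $T(Mz)=I$ by (ii). For the type we use the flow of weights \cite[Chapter XII]{T}. Let $\tilde M=M\rtimes_\sigma\R$, and let $\Lambda$ be the algebra generated by the unitaries $\ell_t$ implementing $\sigma_t$. We claim that
\begin{equation}
Z(\tilde Mz)\subseteq\Lambda z.
\end{equation}

First let $V$ be finite and the preduals separable. Then $Mz$ is full, so it is not of type III$_0$ \cite[Theorem 2.12]{C}. Its flow of weights is therefore transitive. So $Z(\tilde Mz)$ is generated by eigen-unitaries of the dual action, one up to scalars for each $t\in T(Mz)$. Since $T(Mz)=I$, these are the $\ell_tz$, $t\in I$.

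In general, consider the algebras $P$ generated by $\sigma$-invariant subalgebras $\C\ne P_v\subseteq M_v$ with separable preduals, where $v$ runs over a finite irreducible set and $\sum\dim P_v\ge5$. They are graph products to which the first case applies. They form a directed family with dense union, and their projections $z_P$ increase to $z$. The canonical expectations $\tilde E_P:\tilde M\to P\rtimes\R$ converge pointwise strongly to the identity. Let $\tilde E$ be the canonical expectation onto $\Lambda$. If $y\in Z(\tilde Mz)$, then $\tilde E_P(y)$ is central in $P\rtimes\R$, so $\tilde E_P(y)z_P\in\Lambda z_P$. Applying $\tilde E$ identifies the coefficient:
$$\tilde E_P(y)z_P=\varphi(z_P)^{-1}\tilde E(yz_P)z_P.$$
In the limit $y=\varphi(z)^{-1}\tilde E(y)z$, which proves (5).

Thus $Z(\tilde Mz)$ is a translation invariant von Neumann subalgebra of $\Lambda z\cong L^\infty(\R)$. It is therefore generated by the $\ell_tz$ that it contains, and by (ii) these are the ones with $t\in I$. So the flow of weights is the translation flow on $\R$ modulo the annihilator of $I$. This gives the stated types when $I\ne\R$. If $I=\R$, then $\varphi$ is a trace, and the non-injective factor $Mz$ is of type II$_1$.
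\end{proof}

\head{\S3. Calculations.}

We now compute $M(1-z)$. A \emph{block} of $M_v$ is a direct summand $M_vq$ that is a matrix algebra. If $h$ is the (unnormalized) density of $\varphi_v$ on the block, put
$$r=\Tr(h^{-1})-1>0.$$
For finite $F\subseteq V$ and positive numbers $r=(r_v)_{v\in F}$, let
$$W_F(r)=\sum_{v_1\cdots v_n}r_{v_1}\cdots r_{v_n}\in[1,\infty],$$
summed over the classes of reduced words in $F$.

This series is evaluated in \cite{CJ}, by means of the Cartier--Foata identity. For $U\subseteq F$ let
$$k_U(r)=\sum_{C}\prod_{v\in C}\frac{-r_v}{1+r_v},$$
summed over the cliques $C\subseteq U$, including the empty one. Then $W_F(r)<\infty$ if and only if $k_U(r)>0$ for all $U\subseteq F$, and in that case $W_F(r)=1/k_F(r)$. The next lemma is a reformulation of \cite[Theorem B]{CJ}. We include a short proof.

\begin{stmt}{Lemma 3.1}
Let $F$ be finite. For $v\in F$ choose a block $M_vq_v$, with density $h_v$ and parameter $r_v$. The quotient maps $M_v\to M_vq_v$ extend to a normal homomorphism $M_F\to\bigotimes_{v\in F}M_vq_v$ if and only if $W_F(r)<\infty$. In that case the density of $\varphi$ on the corresponding summand of $M_F$ is
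$$\frac{\prod_{v\in F}(1+r_v)}{W_F(r)}\ \bigotimes_{v\in F}h_v.$$
\end{stmt}

\begin{proof}
Let $\pi$ be a normal homomorphism of a von Neumann algebra $N$ onto a matrix algebra, and let a faithful normal state $\psi$ have density $h$ on the corresponding summand. Then $\pi$ extends to a bounded map on $L^2(N,\psi)$, and for any orthonormal basis $(\zeta)$,
\begin{equation}
\sum_\zeta\pi(\zeta)\pi(\zeta)^*=\Tr(h^{-1})1.
\end{equation}
Indeed, the sum does not depend on the basis. For matrix units $e_{jk}$ with $h=\sum\lambda_ke_{kk}$, we may use a basis containing the vectors $\lambda_k^{-1/2}\hat e_{jk}$.

The algebraic graph product of the $M_v$, $v\in F$, is spanned by the reduced operators and so embeds in $H_F$. Hence the quotient maps extend to a $*$-homomorphism $\pi$ on the algebra generated by the $M_v$. By (6), the sum of $\pi(\zeta)\pi(\zeta)^*$ over a basis of $H_v^\circ$ is $r_v1$. Over a basis of $H^\circ_{v_1}\otimes\cdots\otimes H^\circ_{v_n}$ it is therefore $r_{v_1}\cdots r_{v_n}1$. As $\pi$ has finite dimensional range, it is bounded on $H_F$ exactly when $W_F(r)<\infty$. Boundedness on $H_F$ is equivalent to the existence of a normal extension to $M_F$.

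Let $h$ be the density of $\varphi$ on the resulting summand. By (6), $\Tr(h^{-1})=W_F(r)$. Both $h^{it}$ and $\bigotimes h_v^{it}$ implement $\sigma_t$ on this summand, so $h$ is a scalar multiple of $\bigotimes h_v$. Comparing traces of the inverses gives the scalar.
\end{proof}

Let $(\bar M,\bar\varphi)$ be the tensor product of all the $(M_v,\varphi_v)$. For finite $F$ define a central element of $\bar M$ by
$$\delta_F=\sum_{(q_v)}\frac{\prod_{v\in F}(1+r_v)}{W_F(r)}\ \bigotimes_{v\in F}q_v,$$
where the sum is over all choices of blocks at the vertices of $F$, and $1/\infty=0$. If $v\notin F$, then the words $\ww$ and $\ww v$, with $\ww$ in $F$, show that $W_{F\cup\{v\}}\ge(1+r_v)W_F$. So the $\delta_F$ decrease from $\delta_\emptyset=1$ to a positive central element $\delta$. Let $s(\delta)$ be its support.

\begin{stmt}{Proposition 3.2}
Let $V$ be irreducible. There is an isomorphism $M(1-z)\cong\bar Ms(\delta)$ that sends $a(1-z)$ to $as(\delta)$ for $a\in M_v$ and carries $\varphi$ to $\bar\varphi(\delta\,\cdot\,)$.

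Suppose also that $\sum\dim M_v\ge5$. Then $M$ is a factor if and only if $\delta=0$. For finite $V$, this happens if and only if $W_V(r)=\infty$, where $r_v$ is the least parameter of a block of $M_v$, or $\infty$ if $M_v$ has no block.
\end{stmt}

\begin{proof}
Let $F$ be finite and irreducible. By Lemma 2.2(c), $M_F(1-z_F)$ is finite dimensional and generated by commuting images of the $M_v$. So its factor summands are exactly those described in Lemma 3.1. Hence, for $a_j\in M_{v_j}$ with $v_j\in F$,
$$\varphi(a_1\cdots a_n(1-z_F))=\bar\varphi(a_1\cdots a_n\delta_F).$$
Letting $F$ increase to $V$ gives the same identity for $1-z$ and $\delta$. The two functionals are faithful and normal on $M(1-z)$ and $\bar Ms(\delta)$, so their GNS representations give the isomorphism. The criterion for factoriality now follows from Theorem 2.4(i) and the monotonicity of $W_V$. A least parameter exists because a block with parameter $r$ has mass at least $1/(1+r)$.
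\end{proof}

\begin{plain}{Examples 3.3}
i) For two free vertices, $W(r)=\infty$ exactly when $r_1r_2\ge1$. This recovers the criterion implicit in \cite{U1}. For $\C^n$ with equal weights $r=n-1$, and for $M_n(\C)$ with its trace $r=n^2-1$. These are the squares of the expansion factors in \cite[Examples 3.4]{D2}. For $\C^2$ with larger weight $\lambda>\frac12$ the expansion factor is $0$, but $r=(1-\lambda)/\lambda$.

ii) Take the pentagon, with every $M_v$ equal to $\C\oplus M_2(\C)$. Let the state have weight $\lambda$ on $\C$ and density $\operatorname{diag}(\mu_1,\mu_2)$ on $M_2(\C)$, where $\mu_1>\mu_2$. When all parameters are equal,
$$W_V(r)=\frac{(1+r)^2}{1-3r+r^2}\qquad\text{for }r<\frac{3-\sqrt5}2,$$
and the series diverges otherwise. So $M$ is a factor exactly when $\lambda\le(5+\sqrt5)/10$. For every $\lambda$, $Mz$ is a full factor of type III$_{\mu_2/\mu_1}$. For $\lambda>\frac12$ the vertex algebras contain no unitary of state zero.
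\end{plain}

\head{\S4. Consequences and limitations of the main theorem.}

An arbitrary vertex set is the disjoint union of the set $V_0$ of vertices adjacent to all others and of the maximal irreducible subsets $V_k$. Accordingly, $(M,\varphi)$ is the tensor product of the $M_v$, $v\in V_0$, and the $M_{V_k}$. Each $M_{V_k}$ is described by Theorem 2.4 and Proposition 3.2, unless it is a free product of two 2-dimensional algebras. For finite graphs this is the type decomposition asked for in \cite{CJ}.

\begin{stmt}{Corollary 4.1}
An arbitrary graph product $M$ is a factor if and only if $M_v$ is a factor for every $v\in V_0$, and every $V_k$ has $\sum_{v\in V_k}\dim M_v\ge5$ and $\delta=0$. In that case
$$T(M)=T(M_{V_0})\cap\bigcap_{v\notin V_0}I(M_v,\varphi_v).$$
\end{stmt}

\begin{proof}
A tensor product is a factor exactly when all its terms are factors, so the first statement follows from Proposition 3.2. If $\sigma_t$ is inner on $M$, it is inner on each tensor factor $M_{V_0}$ and $M_{V_k}$. Theorem 2.4(iv) then gives one inclusion, and the other is clear.
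\end{proof}

\begin{stmt}{Corollary 4.2}
Assume the hypotheses of Theorem 2.4.

{\rm(a)} $\tau(Mz)$ is the weakest topology on $\R$ making all the maps $t\mapsto\sigma_t^{\varphi_v}$ continuous.

{\rm(b)} Suppose that $V$ is finite, the preduals are separable and all the $\varphi_v$ are almost periodic. Then the centralizer $N$ of $\varphi$ in $Mz$ is a full factor, and $N'\cap(Mz)^\omega=\C z$ for every free ultrafilter $\omega$ on the natural numbers.
\end{stmt}

\begin{proof}
Part (a) is immediate from Theorem 2.4(ii). In (b), the closure of $\{\sigma_t\}$ in $G$ is compact and has fixed point algebra $N$. It acts by outer automorphisms on the full factor $Mz$. By \cite[Theorem B]{BMO}, the fixed point algebra of an outer action of a compact group on a separable full factor is a full factor with trivial relative commutant in the ultrapower.
\end{proof}

For two free vertices both statements are due to Ueda \cite{U2}, and cases of (b) for graph products are in \cite{G+}.

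\begin{plain}{Examples 4.3}
Infinite graphs. Let $V=\{1,2,\dots\}$, with $m$ and $n$ free exactly when $|m-n|=1$.

i) Let $M_n=\C^2$, with weights $1-\epsilon_n\ge\epsilon_n$. Then $Mz$ is full if and only if $\sum\epsilon_n<\infty$.

Indeed, if the sum converges, then for large $n$ the infimum of the larger atoms at the vertices $m\ge n$ is nonzero. It is a minimal projection of $M_{F^\perp}$ for $F=\{1,\dots,n-2\}$. If the sum diverges and $F$ is finite, then either the even or the odd vertices of $F^\perp$ generate a diffuse infinite tensor product. So the finite algebra $M_{F^\perp}$ is diffuse.

ii) Every ITPFI factor, including those of type III$_0$, occurs as $M(1-z)$.

To see this, put any matrix algebra $(A_n,\psi_n)$ of size at least $2$ at the vertex $2n-1$. Put $\C^2$, with weights $1-\epsilon_n\ge\epsilon_n$ and larger atom $q_n$, at the vertex $2n$. The matrix algebras have $r\ge3$ and the smaller atoms have $r\ge1$. By Example 3.3(i), the smaller atoms do not contribute, so
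$$\delta_{\{1,\dots,2n+1\}}=c_n\,q_1\otimes\cdots\otimes q_n$$
for scalars $c_n$, with $c_0=1$. If $c_{n-1}>0$, the formula $W_F=1/k_F$ and the accompanying convergence criterion show that $c_n\to c_{n-1}$ as $\epsilon_n\to0$. So we may choose $\epsilon_n\le2^{-n}$ inductively with $c_n>\frac12$. Then $s(\delta)=\bigotimes q_n\ne0$, and $M(1-z)\cong\bigotimes_n(A_n,\psi_n)$ by Proposition 3.2.
\end{plain}

\begin{plain}{Remark 4.4}
Neither hypothesis of Theorem 2.4 can be omitted. The dimension condition excludes only the free product of two 2-dimensional algebras, for which $Mz$ has diffuse center. Without irreducibility, $Mz$ may contain an arbitrary vertex algebra as a tensor factor. Our proof uses Theorem 1.3 and does not reprove it. Nor does it identify $Mz$ up to isomorphism: it gives the type, fullness and the invariants $T$ and $\tau$.
\end{plain}

\end{document}
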